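\documentclass[10pt]{amsart}
\usepackage{amssymb, stmaryrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\act}{\triangleright}

\title{The constant loops map from the inverse of the join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernandez, Rivera, and Tradler modeled the inclusion of constant loops by an explicit signed sum of necklaces in an ordered simplicial complex. We show that their sum is a geometric series, which computes the convolution inverse of the join of simplices. That it defines a chain map then follows from the rule for differentiating an inverse. Their indexing set and signs both come from expanding the series. The same formalism gives a direct proof for their second model, which uses higher structure on the chains.
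\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a simplicial complex with totally ordered vertices, and let $(C_\bu(X),\partial,\Delta)$ be its differential graded (dg) coalgebra of chains over a commutative unital ring $R$. Necklaces of simplices in $X$ span a complex $(\LL_\bu(X),D)$ with the homology of the free loop space $L|X|$ \cite{R}. In \cite{FRT}, Fernandez, Rivera, and Tradler wrote down two maps
\[\rho,\chi\colon C_\bu(X)\to\LL_\bu(X)\]
and showed that each models the inclusion $\iota\colon|X|\to L|X|$ of constant loops. The purpose of this note is to give a short proof of their theorem on $\rho$. We also treat $\chi$, in a final section that is not needed for $\rho$.

Acyclic models readily produce \emph{some} natural model of $\iota$, and an arbitrary one is what is used in \cite[Section 4]{RT}. The difficulty is to show that a given formula is a chain map. For $\rho$ this is done in \cite[Section 3.2]{FRT} by differentiating every bead, separating five cases, and matching the resulting families of terms. Here we differentiate only one bead, the join of two simplices, and obtain everything else by inversion.

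\subsection{}
Write $|\sigma|$ for the dimension of a simplex, and $\src(\sigma),\tgt(\sigma)$ for its first and last vertices. Each edge $[u,v]$ is given a formal inverse $[v,u]$, running from $v$ to $u$. A \emph{necklace} $(\sigma_1|\cdots|\sigma_p)\sigma$ consists of a simplex $\sigma$, the \emph{marked bead}, and a reduced word in positive-dimensional simplices and inverse edges that runs from $\tgt(\sigma)$ to $\src(\sigma)$. Its degree is $|\sigma|+\sum_j(|\sigma_j|-1)$. The empty word at a vertex $v$ is written $(\id_v)$. Necklaces form a basis of $\LL_\bu(X)$. The differential $D$, and the identification of its homology with $H_\bu(L|X|)$, are recalled in Section \ref{sec:complex}.

\subsection{}
To state a formula on a $k$-simplex $\sigma$, we name its vertices $0,\dots,k$ in order. The first map of \cite{FRT} is given by $\rho(v)=(\id_v)v$ on vertices and, for $k>0$, by
\begin{equation}\label{eq:rho}
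\rho(\sigma)=\sum_{\ell\ge1}\ \sum_{s\in\mathcal S^{(\ell)}_k}(-1)^{\epsilon(s)}\,\sigma\llbracket s\rrbracket .
\end{equation}
Here $\mathcal S^{(\ell)}_k$ consists of the sequences $s=((p_1,q_1),\dots,(p_\ell,q_\ell))$ with
\begin{gather}
0=p_1\le\dots\le p_\ell\le q_1\le\dots\le q_\ell=k,\label{eq:cuts}\\
p_{j-1}+q_{j-1}<p_j+q_j\quad\text{and}\quad p_j<q_{j-1}\qquad(2\le j\le\ell).\label{eq:strict}
\end{gather}
With $\beta_j=[p_{j-1},\dots,p_j,q_{j-1},\dots,q_j]$, the necklace and the sign are
\begin{align*}
\sigma\llbracket s\rrbracket&=\Big([q_1,p_1]\,\Big|\,\beta_2\,\Big|\,[q_2,p_2]\,\Big|\cdots\Big|\,\beta_\ell\,\Big|\,[q_\ell,p_\ell]\Big)[p_\ell,\dots,q_1],\\
\epsilon(s)&=\ell+1+p_\ell+q_1(q_\ell+1)+\sum_{j=2}^{\ell}p_j(q_j-q_{j-1}).
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{FRT}}]\label{thm:rho}
Formula \eqref{eq:rho} defines a chain map $\rho\colon(C_\bu(X),\partial)\to(\LL_\bu(X),D)$, and the induced map $H_\bu(|X|)\to H_\bu(L|X|)$ is $H_\bu(\iota)$.
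\end{theorem}

The idea of the proof is as follows. Let $M$ send a pair of simplices $a\ot b$, with $a$ preceding $b$, to their join regarded as a bead. On pairs of vertices $M$ takes invertible values, so it has a convolution inverse $G$. We show that
\[\rho(\sigma)=\sum\pm\,G(\sigma_1\ot\sigma_3)\,\sigma_2,\]
summed over all ways of cutting $\sigma$ into three consecutive faces. The boundary of $M$ has two terms, hence so does that of $G$. These cancel the two terms of $D$ that split a bead off the marked bead.

The tools are classical: twisting cochains and their homotopies \cite{Br,Mu}, the join as a chain homotopy (see, e.g., \cite{BMM}), and Takeuchi's series for a convolution inverse \cite{T}. Our contribution is to recognize \eqref{eq:rho} as such a series. The passage to homology is the acyclic models argument of \cite{FRT}.

\subsection{}
The second map uses Baues' coproduct $\nabla_0$ on words \cite{B}, its antipode $S$, and a homotopy $\nabla_1$ from $\nabla_0$ to $\nabla_0^{\op}$. These are constructed in Section \ref{sec:chi}; see Remark \ref{rem:signs} for a correction to the signs printed in \cite{FRT}. Omitting summation signs, write $\nabla_0(\sigma)=(\sigma)^{0,1}\ot(\sigma^{0,2})$ and $\nabla_1(\sigma)=(\sigma)^{1,1}\ot(\sigma)^{1,2}$. Then $\chi(v)=(\id_v)v$ and, for $|\sigma|>0$,
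\begin{multline}\label{eq:chi}
\chi(\sigma)=(-1)^{|(\sigma)^{0,1}|}\big(S((\sigma)^{0,1})\big)\sigma^{0,2}+\big((\sigma)^{1,1}\big|S((\sigma)^{1,2})\big)\src(\sigma)\\
+(-1)^{|\sigma'||\sigma''|+|(\sigma')^{0,1}|}\big((\sigma'')^{1,1}\big|S((\sigma'')^{1,2})\big|S((\sigma')^{0,1})\big)\sigma'^{\,0,2},
\end{multline}
where $\sigma'\ot\sigma''$ runs over the terms of $\Delta\sigma$ with both factors of positive dimension.

\begin{theorem}[{\cite[Theorem 1.2]{FRT}}]\label{thm:chi}
Formula \eqref{eq:chi} also defines a chain map inducing $H_\bu(\iota)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{FRT}}]\label{thm:homotopy}
There is a natural chain homotopy between $\rho$ and $\chi$.
\end{theorem}

For $\chi$ we condense the strategy of \cite[Section 4.4]{FRT} into one computation, without auxiliary complexes. Apart from acyclic models and basic Hopf algebra, the only result we quote is Theorem \ref{thm:R}, which gives these statements their meaning.

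\section{The complex $(\LL_\bu(X),D)$ and its twisting cochain}\label{sec:complex}

Write $C=C_\bu(X)$, with counit $\varepsilon$. We use the Koszul sign rule and Sweedler notation $\Delta c=c'\ot c''$; the factors of an iterated coproduct are $c_1\ot c_2\ot\cdots$. For a homogeneous map $f$ of complexes, put $\dd f=d\circ f-(-1)^{|f|}f\circ d$.

It is convenient to allow all words, composable or not, as in the extended cobar construction of \cite{HT}.

\begin{definition}
Let $A$ be the free graded $R$-algebra on symbols $(\sigma)$ of degree $|\sigma|-1$, for $|\sigma|\geq1$, with the edges inverted. Reduced words $(\sigma_1|\cdots|\sigma_p)$ form a basis of $A$. Let $d$ be the derivation with
\begin{equation}\label{eq:d}
d([0,\dots,k])=\sum_{j=1}^{k-1}(-1)^j\Big(\big([0,\dots,j]\,\big|\,[j,\dots,k]\big)-\big([0,\dots,\widehat{j},\dots,k]\big)\Big).
\end{equation}
Let $\PP(u,v)\subset A$ be the span of the composable words from $u$ to $v$, including $1=(\id_u)$ when $u=v$. Then
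\[\LL_\bu(X)=\bigoplus_\sigma\PP(\tgt(\sigma),\src(\sigma))\ot\sigma\ \subset\ A\ot C.\]
Let $\widetilde\partial$ be $\partial$ with the first and last faces omitted. With its signs written out, the differential of \cite[Section 2]{FRT} is
\begin{multline}\label{eq:Dold}
D(\alpha\ot\sigma)=d\alpha\ot\sigma+(-1)^{|\alpha|}\alpha\ot\widetilde\partial\sigma
+\sum_{|\sigma'|>0}(-1)^{|\alpha|}\alpha\,(\sigma')\ot\sigma''\\
-\sum_{|\sigma''|>0}(-1)^{|\sigma''|(|\alpha|+|\sigma'|)}(\sigma'')\,\alpha\ot\sigma'.
\end{multline}
\end{definition}

For a non-negatively graded dg coalgebra $E$, the maps $E\to A$ form an algebra under convolution, $f*h=\mu(f\ot h)\Delta$, where $\mu$ is the product of $A$. Its unit is $\one\colon c\mapsto\varepsilon(c)1$, and $\dd$ is a derivation of it. Define $\tau\colon C\to A$, of degree $-1$, by
\[\tau(\sigma)=0\ \text{ if }|\sigma|=0,\qquad\tau(\sigma)=(\sigma)-1\ \text{ if }|\sigma|=1,\qquad\tau(\sigma)=(\sigma)\ \text{ if }|\sigma|>1.\]
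Then \eqref{eq:d} says that $\tau$ is a twisting cochain:
\begin{equation}\label{eq:tw}
\dd\tau=\tau*\tau.
\end{equation}
Indeed, on a $k$-simplex both sides vanish if $k\le1$, and both equal $-\tau([0,1])\tau([1,2])$ if $k=2$. If $k>2$, the inner faces cancel in $d\tau+\tau\partial$, and the two outer faces match the terms of $\tau*\tau$ that come from the constants $-1$. In particular $d^2\tau=\dd(\tau*\tau)=0$, so $A$ is a dg algebra.

In the same way, $D$ is the restriction of the usual coHochschild-type operator (compare \cite{HPS})
\begin{equation}\label{eq:D}
D=d_\ot+\delta_L-\delta_R\quad\text{on }A\ot C,
\end{equation}
where $d_\ot=d\ot\id+\id\ot\partial$ and
\[\delta_L(\alpha\ot c)=(-1)^{|\alpha|}\alpha\,\tau(c')\ot c'',\qquad
\delta_R(\alpha\ot c)=(-1)^{|c''|(|\alpha|+|c'|)}\tau(c'')\,\alpha\ot c'.\]
The constants $-1$ in $\delta_L$ and $-\delta_R$ cancel the first and last faces in $\id\ot\partial$, leaving \eqref{eq:Dold}.

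We will invert maps by the following geometric series \cite{T}.

\begin{proposition}\label{prop:inverse}
Let $f\colon E\to A$ have degree $0$, and suppose $E_0$ has a basis of group-like elements which $f$ sends to units. Write $f=f_0+f_+$, with $f_0$ supported in degree $0$ and $f_+$ in positive degrees. Then $f$ is invertible under convolution, and
\begin{equation}\label{eq:series}
f^{-1}=\sum_{n\ge0}(-1)^nf_0^{-1}*(f_+*f_0^{-1})^{*n},\qquad \dd(f^{-1})=-f^{-1}*\dd f*f^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
The inverse of $f_0$ is obtained by inverting its values on the basis of $E_0$. We have $f=(\one+f_+*f_0^{-1})*f_0$, and the series is finite in each degree because $(f_+*f_0^{-1})^{*n}$ vanishes in degrees below $n$. For the second formula, apply $\dd$ to $f*f^{-1}=\one$.
\end{proof}

Below, \emph{natural} refers to order-preserving simplicial injections, and $S_\bu$ denotes singular chains.

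\begin{theorem}[Rivera {\cite[Theorem 20]{R}}]\label{thm:R}
The complexes $\LL_\bu(X)$ and $S_\bu(L|X|)$ are connected by a natural zigzag of quasi-isomorphisms.
\end{theorem}

Let $\varphi\colon H_\bu(\LL_\bu(X))\to H_\bu(L|X|)$ be the induced isomorphism. As in \cite{FRT}, it is normalized to send $(\id_v)v$ to the class of the constant loop at $v$. (Any natural zigzag does so up to one unit of $R$, determined when $X$ is a point.) We use no other property of $\varphi$.

\section{A model for constant loops from the join}\label{sec:rho}

We invert the join, identify the result with \eqref{eq:rho}, and then prove Theorem \ref{thm:rho}.

\subsection{The join and its inverse}
Let $E\subset C\ot C$ be spanned by the $a\ot b$ such that $a$ and $b$ are faces of a common simplex and $\tgt(a)\le\src(b)$. This condition passes to faces, so $E$ is a dg subcoalgebra, with
\[\Delta(a\ot b)=(-1)^{|a''||b'|}(a'\ot b')\ot(a''\ot b'').\]
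Define maps $\pi_1,\pi_2,J\colon E\to C$, of degrees $0,0,1$, by
\[\pi_1(a\ot b)=\varepsilon(b)a,\qquad\pi_2(a\ot b)=\varepsilon(a)b,\qquad J(a\ot b)=(-1)^{|a|}[a,b].\]
Here the \emph{join} $[a,b]$ lists the vertices of $a$ and then those of $b$. A list with a repeated vertex is zero; as always for normalized chains, the formulas for $\partial$ and $\Delta$ remain valid on such lists. Deleting a vertex of $[a,b]$, or cutting at one, takes place either in $a$ or in $b$:
\begin{align*}
\partial[a,b]&=[\partial a,b]+\varepsilon(a)b-(-1)^{|a|}\big([a,\partial b]+\varepsilon(b)a\big),\\
\Delta[a,b]&=a'\ot[a'',b]+[a,b']\ot b''.
\end{align*}
Multiplying by $(-1)^{|a|}$ gives
\begin{equation}\label{eq:J}
\dd J=\pi_2-\pi_1,\qquad\Delta J=(\pi_1\ot J+J\ot\pi_2)\Delta.
\end{equation}

\begin{definition}
Let $M=\one+\tau J\colon E\to A$. Explicitly,
\begin{equation}\label{eq:M}
M(a\ot b)=\begin{cases}(-1)^{|a|}([a,b])&\text{if }\tgt(a)<\src(b),\\1&\text{if $a=b$ is a vertex},\\0&\text{otherwise}.\end{cases}
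\end{equation}
On a pair of vertices this is an edge or $1$, so $M$ is invertible by Proposition \ref{prop:inverse}. Put $G=M^{-1}$, and $\tau_i=\tau\pi_i$ for $i=1,2$.
\end{definition}

\begin{proposition}\label{prop:G}
We have $\dd G=\tau_2*G-G*\tau_1$.
\end{proposition}
\begin{proof}
By \eqref{eq:tw} and \eqref{eq:J},
\[\dd M=(\tau*\tau)J-\tau(\pi_2-\pi_1)=\tau_1*(\tau J)-(\tau J)*\tau_2+\tau_1-\tau_2=\tau_1*M-M*\tau_2.\]
Now use $\dd G=-G*\dd M*G$.
\end{proof}

\subsection{Computing $\rho$ from $G$}
Let $\Phi\colon C\to E\ot C$ be given by
\[\Phi(\sigma)=(-1)^{|\sigma_2||\sigma_3|}(\sigma_1\ot\sigma_3)\ot\sigma_2.\]
It is a chain map, being the iterated coproduct followed by a Koszul permutation.

\begin{proposition}\label{prop:rho}
We have $\rho=(G\ot\id)\Phi$.
\end{proposition}
\begin{proof}
This is clear on vertices, so let $\sigma=[0,\dots,k]$ with $k>0$. Expand $G$ by \eqref{eq:series} and take the term with $n=\ell-1$. Its summands correspond to the choices of cut points \eqref{eq:cuts}. The marked bead is $\sigma_2=[p_\ell,\dots,q_1]$, the factors $M_0^{-1}$ are evaluated on the pairs $[p_j]\ot[q_j]$, and the factors $M_+$ on
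\[a_j\ot b_j=[p_{j-1},\dots,p_j]\ot[q_{j-1},\dots,q_j]\qquad(2\le j\le\ell).\]
By \eqref{eq:M}, the $M_+$ factors are all nonzero exactly when \eqref{eq:strict} holds, and they are then $(-1)^{|a_j|}(\beta_j)$. In that case $p_j<q_j$ for every $j$, so the $M_0^{-1}$ factors are the inverse edges $[q_j,p_j]$. The summand is therefore $\pm\sigma\llbracket s\rrbracket$.

The exponent of the sign has four parts: $\ell-1$ from the series, $\sum_j|a_j|=p_\ell$ from $M$, $\sum_{j<m}|b_j||a_m|$ from the coproduct of $E$, and $|\sigma_2||\sigma_3|$ from $\Phi$. Their sum is
\begin{multline*}
\ell-1+p_\ell+\sum_{j=2}^\ell(q_j-q_{j-1})(p_\ell-p_j)+(q_1-p_\ell)(k-q_1)\\
=\ell-1+p_\ell+q_1(k-q_1)-\sum_{j=2}^\ell p_j(q_j-q_{j-1})\equiv\epsilon(s)\pmod 2.\qedhere
\end{multline*}
\end{proof}

\begin{example}
In the $2$-simplex $012$ we have $M(0\ot12)=(012)$, $M(01\ot2)=-(012)$, and $M(01\ot12)=0$. Hence
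\begin{align*}
G(0\ot2)&=(20),&G(0\ot12)&=-(10|012|20),\\
G(01\ot2)&=(20|012|21),&G(01\ot12)&=(10|012|20|012|21),
\end{align*}
while $G(0\ot012)=G(012\ot2)=0$. This recovers the value given in \cite{FRT}:
\[\rho(012)=(20)012+(10|012|20)01+(20|012|21)12+(10|012|20|012|21)1.\]
\end{example}

\subsection{Proof of Theorem \ref{thm:rho}}\label{sec:proof}
Since $\Phi$ is a chain map, Propositions \ref{prop:G} and \ref{prop:rho} give
\[d_\ot\rho-\rho\partial=(\dd G\ot\id)\Phi=((\tau_2*G)\ot\id)\Phi-((G*\tau_1)\ot\id)\Phi.\]
By the definition of convolution,
\begin{align*}
(\tau_2*G)(a\ot b)&=(-1)^{|a||b'|}\tau(b')\,G(a\ot b''),\\
(G*\tau_1)(a\ot b)&=(-1)^{|a''||b|+|a'|+|b|}G(a'\ot b)\,\tau(a'').
\end{align*}
Cut $\sigma$ into four consecutive faces $\sigma_i$, of dimensions $n_i$. Coassociativity gives
\begin{align*}
((\tau_2*G)\ot\id)\Phi(\sigma)&=(-1)^{n_2(n_3+n_4)+n_1n_3}\,\tau(\sigma_3)\,G(\sigma_1\ot\sigma_4)\ot\sigma_2=\delta_R\rho(\sigma),\\
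((G*\tau_1)\ot\id)\Phi(\sigma)&=(-1)^{(n_2+n_3)n_4+n_1+n_4}\,G(\sigma_1\ot\sigma_4)\,\tau(\sigma_2)\ot\sigma_3=\delta_L\rho(\sigma).
\end{align*}
Thus $d_\ot\rho-\rho\partial=\delta_R\rho-\delta_L\rho$, which by \eqref{eq:D} says that $D\rho=\rho\partial$.

The map $\rho$ is natural by its formula, so the next proposition completes the proof of Theorem \ref{thm:rho}.

\begin{proposition}\label{prop:unique}
Every natural chain map $f\colon C_\bu(X)\to\LL_\bu(X)$ with $f(v)=(\id_v)v$ on vertices satisfies $\varphi\circ H_\bu(f)=H_\bu(\iota)$. Any two such maps are naturally chain homotopic.
\end{proposition}
\begin{proof}
The functor $C_\bu$ is free on the standard simplices. The acyclic models theorem \cite{EM} therefore says the following. If $F$ is a functor to non-negatively graded complexes with no positive-degree homology on standard simplices, then each natural map $H_0(C_\bu)\to H_0(F)$ lifts to a natural chain map $C_\bu\to F$, uniquely up to natural homotopy.

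Let $\LL_\bu=F_0,F_1,\dots,F_r=S_\bu(L|{-}|)$ be the terms of the zigzag in Theorem \ref{thm:R}. The free loop space of a simplex is contractible, so every $F_j$ satisfies the hypothesis. Uniqueness for $F_0$ is the second claim.

For the first, transport $H_0(f)$ along the zigzag and choose lifts $f_j\colon C_\bu\to F_j$, with $f_0=f$. By the normalization of $\varphi$, we may take $f_r$ to be the composite $C_\bu(X)\to S_\bu(|X|)\to S_\bu(L|X|)$ given by $\iota$. By uniqueness, each arrow of the zigzag commutes with these lifts up to homotopy. Hence $\varphi\circ H_\bu(f)=H_\bu(f_r)=H_\bu(\iota)$.
\end{proof}

\section{The model from higher structure}\label{sec:chi}

We now construct the operations in \eqref{eq:chi} and prove Theorems \ref{thm:chi} and \ref{thm:homotopy}. Following Baues \cite{B}, we obtain the coproducts from cubes.

\subsection{The coproducts $\nabla_0,\nabla_1$ and the antipode $S$}
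Let $I$ be the chains of an interval, with vertices $x,y$ and edge $e$, so that $de=y-x$. Let $x,y$ be group-like for $\nabla_0$ and killed by $\nabla_1$, and put
\[\nabla_0e=x\ot e+e\ot y,\qquad\nabla_1e=e\ot e.\]
Then $(I,\nabla_0)$ is a dg coalgebra and
\begin{equation}\label{eq:cup}
\dd\nabla_1=\nabla_0^{\op}-\nabla_0.
\end{equation}
Extend $\nabla_0$ to the tensor algebra on $I$ multiplicatively, and $\nabla_1$ by the rule
\begin{equation}\label{eq:der}
\nabla_1(\alpha\beta)=\nabla_1(\alpha)\nabla_0(\beta)+(-1)^{|\alpha|}\nabla_0^{\op}(\alpha)\nabla_1(\beta).
\end{equation}
This gives a dg bialgebra. Equation \eqref{eq:cup} still holds, since both sides are $(\nabla_0^{\op},\nabla_0)$-derivations.

\begin{definition}
For $\sigma=[0,\dots,k]$ with $k\ge1$, let $\kappa_\sigma\colon I^{\ot(k-1)}\to A$ send $w_1\cdots w_{k-1}$ to the word obtained from $\sigma$ by cutting at each $j$ with $w_j=x$ and deleting each $j$ with $w_j=y$. Put $\nabla_r(\sigma)=(\kappa_\sigma\ot\kappa_\sigma)\nabla_r(e^{k-1})$ for $r=0,1$. Extend $\nabla_0$ to $A$ multiplicatively and $\nabla_1$ by \eqref{eq:der}. The counit is the algebra map that is $1$ on edges and $0$ on the other generators.
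\end{definition}

The map $\kappa_\sigma$ commutes with $d$, $\nabla_0$, and $\nabla_1$. On $e^{k-1}$ this is \eqref{eq:d} and the definition. On other words it follows by induction on $k$, because $x,y$ are group-like cycles killed by $\nabla_1$, and
\[\kappa_\sigma(w\,x\,w')=\kappa_{[0,\dots,j]}(w)\,\kappa_{[j,\dots,k]}(w'),\qquad\kappa_\sigma(w\,y\,w')=\kappa_{[0,\dots,\widehat j,\dots,k]}(ww')\]
when the displayed letter is in position $j$. So the dg bialgebra axioms and \eqref{eq:cup} hold on the generators of $A$, and hence on $A$. Explicitly,
\begin{equation}\label{eq:nabla}
\nabla_0(\sigma)=\sum(-1)^{\sum_j(j-1)(|\sigma_j|-1)}(\sigma_1|\cdots|\sigma_n)\ot(\sigma^{0,2}).
\end{equation}
The sum is over all cuttings of $\sigma$ into consecutive faces $\sigma_j$ of positive dimension, and $\sigma^{0,2}$ is the face spanned by their endpoints.

Since $A_0$ is the group ring of the free group on the edges, Proposition \ref{prop:inverse} applies to $\id\colon A\to A$. Its convolution inverse is the antipode $S$. Like any antipode it is a graded anti-homomorphism, and $\dd S=0$ by \eqref{eq:series}. Both coproducts send $\PP(u,v)$ into $\PP(u,v)^{\ot2}$, so the series \eqref{eq:series} shows that $S$ sends $\PP(u,v)$ into $\PP(v,u)$. Thus \eqref{eq:chi} takes values in $\LL_\bu(X)$.

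\begin{remark}\label{rem:signs}
The exponent printed in \cite[Section 4.1]{FRT} has $|\sigma_j|$ where \eqref{eq:nabla} has $|\sigma_j|-1$. Unless $2=0$ in $R$, that choice violates the counit axiom on a $2$-simplex. We prove Theorem \ref{thm:chi} with the Koszul signs above, for which the identities required in \cite{FRT} hold. The proof works for any natural, endpoint-preserving $\nabla_1$ satisfying \eqref{eq:cup} and \eqref{eq:der}. The map $\rho$ is not affected.
\end{remark}

\subsection{The maps $\lambda$ and $g$}
Define $\lambda\colon C\to A\ot C$, of degree $0$, by $\lambda(v)=1\ot v$ on vertices and
\[\lambda(\sigma)=(-1)^{|(\sigma)^{0,1}|}(\sigma)^{0,1}\ot\sigma^{0,2}=\sum(-1)^{\sum_jj(|\sigma_j|-1)}(\sigma_1|\cdots|\sigma_n)\ot\sigma^{0,2}\]
otherwise. Put $\Lambda=(\id\ot\tau)\lambda$, and let $\tau',\tau''\colon C\to A\ot A$ send $c$ to $\tau(c)\ot1$ and $1\ot\tau(c)$. In the convolutions below, products are taken in the $A$-factors, with Koszul signs.

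\begin{proposition}\label{prop:lambda}
We have
\[\text{(a) }\nabla_0\tau=\tau'+\Lambda,\qquad\text{(b) }(\id\ot\Delta)\lambda=\lambda*\lambda,\qquad\text{(c) }\dd\lambda=\tau*\lambda-\lambda*\tau.\]
\end{proposition}
\begin{proof}
Part (a) restates \eqref{eq:nabla}. For (b), cutting $\sigma^{0,2}$ after its $m$-th edge splits the word after $\sigma_m$. The Koszul exponent $m\sum_{j>m}(|\sigma_j|-1)$ accounts for renumbering the later beads.

For (c), both $\nabla_0\tau$ and $\tau'$ satisfy \eqref{eq:tw}, so (a) gives $\dd\Lambda=\tau'*\Lambda+\Lambda*\tau'+\Lambda*\Lambda$. On the other hand, \eqref{eq:tw} and (b) give $\dd\Lambda=\Lambda*\Lambda-(\id\ot\tau)\dd\lambda$. Hence
\[(\id\ot\tau)\dd\lambda=-\tau'*\Lambda-\Lambda*\tau'=(\id\ot\tau)(\tau*\lambda-\lambda*\tau).\]
Since $\tau$ is split injective on $C_{>0}$, only the components in $A\ot C_0$ remain to be compared. On a simplex $\sigma$, both are $\tau(\sigma)\ot(\tgt(\sigma)-\src(\sigma))$.
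\end{proof}

Make $A$ a dg module over $A\ot A$ by $(a\ot b)\act\alpha=(-1)^{|b||\alpha|}a\,\alpha\,S(b)$, and also write $\act$ for convolution with respect to this action. Let $N=\one+\nabla_1\tau\colon C\to A\ot A$ and $g(c)=N(c)\act1$. Thus $g$ is $1$ on vertices, and $g(\sigma)=(\sigma)^{1,1}S((\sigma)^{1,2})$ otherwise.

\begin{proposition}\label{prop:g}
We have $\dd g=(\tau''+\Lambda^{\op})\act g$, where $\Lambda^{\op}$ is $\Lambda$ followed by the Koszul switch.
\end{proposition}
\begin{proof}
By \eqref{eq:tw}, \eqref{eq:cup}, and \eqref{eq:der},
\[\dd N=(\nabla_0^{\op}-\nabla_0)\tau-\nabla_1(\tau*\tau)=(\nabla_0^{\op}\tau)*N-N*(\nabla_0\tau).\]
Let both sides act on $1$. The last term vanishes because $\nabla_0\tau(c)\act1=\varepsilon(\tau(c))1=0$, and $\nabla_0^{\op}\tau=\tau''+\Lambda^{\op}$ by Proposition \ref{prop:lambda}(a).
\end{proof}

\subsection{Proof of Theorems \ref{thm:chi} and \ref{thm:homotopy}}
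The map
\[\Psi\colon(A\ot C)\ot A\to A\ot C,\qquad\Psi(a\ot c\ot\alpha)=(-1)^{|\alpha|(|a|+|c|)}\alpha\,S(a)\ot c,\]
commutes with the tensor product differentials. Write $\langle f,h\rangle=\Psi(f\ot h)\Delta$. Then $\chi=\langle\lambda,g\rangle$: the three terms of \eqref{eq:chi} are those in which $\sigma''$ is a vertex, $\sigma'$ is a vertex, or neither is. By Propositions \ref{prop:lambda}(c) and \ref{prop:g},
\begin{equation}\label{eq:four}
d_\ot\chi-\chi\partial=\langle\tau*\lambda,g\rangle-\langle\lambda*\tau,g\rangle+\langle\lambda,\tau''\act g\rangle+\langle\lambda,\Lambda^{\op}\act g\rangle.
\end{equation}
Cut $\sigma$ into three faces and write $\lambda(\sigma_i)=a_i\ot c_i$. Each expression below stands for the indicated maps composed with the Koszul permutation that puts the factors in the order shown. This determines its sign, because the only odd map is $\tau$ and it occurs once. Using Proposition \ref{prop:lambda}(b) and that $S$ is an anti-homomorphism, we get
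\begin{align*}
\langle\lambda*\tau,g\rangle(\sigma)&=g(\sigma_3)\,S(\tau\sigma_2)\,S(a_1)\ot c_1=\langle\lambda,\tau''\act g\rangle(\sigma),\\
\delta_R\chi(\sigma)&=\tau(c_2)\,g(\sigma_3)\,S(a_2)\,S(a_1)\ot c_1=\langle\lambda,\Lambda^{\op}\act g\rangle(\sigma),\\
\delta_L\chi(\sigma)&=g(\sigma_3)\,S(a_2)\,S(a_1)\,\tau(c_1)\ot c_2\\
&=-g(\sigma_3)\,S(a_2)\,S(\tau\sigma_1)\ot c_2=-\langle\tau*\lambda,g\rangle(\sigma).
\end{align*}
The last line uses $\mu(S\ot\tau)\lambda=-S\tau$, which follows by applying $\mu(S\ot\id)$ to Proposition \ref{prop:lambda}(a). So \eqref{eq:four} equals $\delta_R\chi-\delta_L\chi$, that is, $D\chi=\chi\partial$.

Finally, $\chi$ is natural and agrees with $\rho$ on vertices, so Proposition \ref{prop:unique} gives both theorems.\qed

\end{document}
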